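\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\allowdisplaybreaks
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\Ai}{\mathrm{Ai}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\I}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\Boh}{\mathcal O}
\newcommand{\hc}{\widehat c}
\newcommand{\ho}{\widehat\omega}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{rhp}[theorem]{RH problem}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
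\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Asymptotics for the noncommutative Painlev\'e II equation\\ with a general coupling matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Bertola--Cafasso solutions of the noncommutative Painlev\'e II equation
\[
\mathbf D^2\beta=4\mathbf s\beta+4\beta\mathbf s+8\beta^3,
\]
whose $(k,l)$ entry behaves like $c_{kl}\Ai(s_k+s_l)$ at $+\infty$. Liu, Yao and Zhang found their behavior at $-\infty$ when $C=(c_{kl})$ is a diagonal matrix times an involutive permutation matrix, and left the general case open. We obtain the asymptotics, with explicit connection formulas, for every size $n$ and every $C$ with $\|C\|\le1$, along all rays of the negative orthant outside an explicit closed null set. The eigenvectors of $C$ with eigenvalues $\pm1$ determine a partial involution of $\{1,\dots,n\}$. This involution decides whether an entry grows like the Hastings--McLeod solution, has an oscillatory leading term, or is of lower order. The amplitudes and phases are given by Schur complements of one $2n\times2n$ matrix.
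\end{abstract}

\section{Introduction}

For each $c$, the homogeneous second Painlev\'e (PII) equation $q''=xq+2q^3$ has exactly one solution with $q(x)\sim c\,\Ai(x)$ as $x\to+\infty$. Two kinds of behavior at $-\infty$ are classical; see \cite{DZ95,FIKN} for proofs by Riemann--Hilbert (RH) methods.
\begin{itemize}
\item For $c=\pm1$ one has the Hastings--McLeod solutions \cite{HM}, with $q(x)\sim\pm\sqrt{-x/2}$.
\item For $0<c<1$ one has the Ablowitz--Segur solutions \cite{SA}. With $\chi=\frac1{2\pi}\ln(1-c^2)$,
\[
q(-\xi)=\frac{\sqrt{-2\chi}}{\xi^{1/4}}\cos\Big(\frac23\xi^{3/2}+\chi\ln(8\xi^{3/2})-\arg\Gamma(1+\ii\chi)-\frac\pi4\Big)+o(\xi^{-1/4}),\qquad\xi\to+\infty.
\]
Complex $c$ is treated in \cite{BCI}.
\end{itemize}

The noncommutative PII equation of Retakh and Rubtsov \cite{RR} is
\begin{equation}\label{ncPII}
\mathbf D^2\beta=4\mathbf s\beta+4\beta\mathbf s+8\beta^3,\qquad \mathbf s=\diag(s_1,\dots,s_n),\qquad \mathbf D=\sum_{j=1}^n\frac{\partial}{\partial s_j},
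\end{equation}
for an $n\times n$ matrix $\beta(\vec s)$. Bertola and Cafasso \cite{BC} attached to each matrix $C=(c_{kl})$ a solution $\beta(\vec s;C)$, characterized by
\begin{equation}\label{plus}
\beta_{kl}=c_{kl}\Ai(s_k+s_l)+\Boh\big(\sqrt S\,e^{-\frac43(2S-2m)^{3/2}}\big),\qquad S=\frac1n\sum_js_j\to+\infty,
\end{equation}
with $|s_j-S|\le m$.\footnote{In \cite{DXZ,LYZ} the leading term is written as $-c_{kl}\Ai(s_k+s_l)$, which replaces $\beta$ by $-\beta$. The signs in \cite[Theorem 2.2]{LYZ} are those that belong to the normalization \eqref{plus}.} They proved that it has no poles on $\mathbb R^n$ if $\|C\|\le1$.

Two earlier works deal with $\beta$ at $-\infty$. Liu, Yao and Zhang \cite{LYZ} let $\vec s$ tend to infinity along a ray of the negative orthant. They assume that $C$ is a diagonal contraction times an involutive permutation matrix, and they pose the removal of this assumption as a problem, open already for $n=2$. Du, Xu and Zhao \cite{DXZ} treat Hermitian $2\times2$ matrices with $\|C\|<1$ in the regime where $s_1-s_2$ has order $|S|^{-1/2}$, and find Painlev\'e V transcendents. For a related vector PII system, Sinitsyn \cite{Sin} recently derived connection formulas by a WKB argument in which level crossings are treated independently. Our analysis is also organized around crossings, and pairwise logarithmic phase shifts like \eqref{phi} below appear in his formulas.

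Here we solve the problem of \cite{LYZ} for all $n$, all contractions $C$ and almost all rays.

\section{Main results}

We work along the rays
\begin{equation}\label{ray}
\vec s=-t\vec a,\qquad t\to+\infty,\qquad a_1>a_2>\dots>a_n>0\ \text{ fixed}.
\end{equation}
Other orderings follow by conjugating with a permutation matrix. In the notation of \cite{LYZ}, $t=-S$ and $a_j=1+\epsilon_j$.

\begin{assumption}\label{assump}
One has $|\Re(v^*Cv)|<1$ for every unit vector $v$ that is not an eigenvector of $C$ with eigenvalue $1$ or $-1$.
\end{assumption}

By the Cauchy--Schwarz inequality this holds whenever $\|C\|\le1$. It also holds whenever $\|C+C^*\|<2$. Three constructions enter the statement of the theorem. They are justified in Section \ref{sec:alg}.

\paragraph{An involution.}
The \emph{height} of a nonzero vector is the index of its last nonzero coordinate. Let $\I$ be the set of heights that occur in $E=\ker(I-C^2)$. There are a basis $(v_j)_{j\in\I}$ of $E$, an involution $\sigma$ of $\I$ and numbers $\omega_j\ne0$ such that
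\begin{equation}\label{basis}
v_j\text{ has height $j$ and $j$-th coordinate }1,\qquad Cv_{\sigma(j)}=\omega_jv_j .
\end{equation}
Fix any such basis and put $\ho_j=\omega_j/|\omega_j|$. For $j\notin\I$ put $v_j=e_j$ and $\sigma(j)=n+1$. Then $B=(v_1,\dots,v_n)$ is upper unitriangular, and we set
\[
G=\mat{B^*B}{B^*CB}{B^*CB}{B^*B}.
\]

\paragraph{An arrangement of curves.}
For $1\le k\le n$, let $\cL_k$ be the curve in the $(p,q)$-plane parametrized for $\zeta>0$ by
\[
X_k(\zeta)=\begin{cases}(a_k,\ \zeta^2-a_k),&k\notin\I,\\
(a_k+r_k\zeta^{-2},\ a_{\sigma(k)}+r_k\zeta^2),&k\in\I,\end{cases}
\qquad r_k=\frac{a_k+a_{\sigma(k)}}2 .
\]
It is a vertical half-line or a branch of a hyperbola with \emph{vertex} $X_k(1)$. We write $\zeta_k(Y)$ for the parameter of a point $Y\in\cL_k$. Let $\cL_{n+k}$ be the mirror image of $\cL_k$ in the line $p=q$. Each hyperbola has two labels:
\[
\cL_j=\cL_{j'},\qquad j':=n+\sigma(j),\qquad j\in\I .
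\]
A common point of two distinct curves is a \emph{crossing}. Put
\[
m_{kl}=(\sigma(k)-l)(\sigma(l)-k),\qquad \epsilon_{kl}=\sgn(\sigma(l)-k).
\]
The curves $\cL_k$ and $\cL_{n+l}$ coincide if $m_{kl}=0$, are disjoint if $m_{kl}<0$, and have a single crossing $X_{kl}$ if $m_{kl}>0$. All crossings are of this form.

We call $\vec a$ \emph{generic} if no three curves share a point and no vertex is a crossing. The other $\vec a$ in the cone \eqref{ray} form a relatively closed null set, which is empty if $\I=\emptyset$.

\paragraph{Effective couplings.}
Let $\vec a$ be generic. A curve is \emph{beyond} a point $X$ if it meets the open ray $X+\mathbb R_{>0}(1,1)$. Let $F\subset\{1,\dots,2n\}$ consist of one label of each curve beyond $X$, let $G_F$ be the corresponding principal submatrix, and form the Schur complement
\[
G^X_{\mu\nu}=G_{\mu\nu}-G_{\mu F}\,G_F^{-1}\,G_{F\nu}.
\]
For $m_{kl}>0$ and $X=X_{kl}=(p,q)$, define
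\begin{equation}\label{chat}
\hc_{kl}=\frac{G^X_{k,n+l}}{\sqrt{G^X_{kk}}\sqrt{G^X_{n+l,n+l}}},\qquad
\chi_{kl}=\chi(X)=\frac{\ln(1-\hc_{kl}\hc_{lk})}{2\pi},\qquad \xi_{kl}=t(p+q).
\end{equation}
Put $A_{kl}=1$ if $k\notin\I$, and $A_{kl}=(\zeta^2-1)/(\zeta^2+1)$ with $\zeta=\zeta_k(X)$ if $k\in\I$. For a crossing $Y\in\cL_k$, let $\chi_k(Y)=-\chi(Y)$ if the other curve through $Y$ is one of $\cL_1,\dots,\cL_{k-1}$, and $\chi_k(Y)=\chi(Y)$ otherwise. Summing over the crossings on $\cL_k$, set
\begin{equation}\label{phi}
\phi_{kl}=\sum_{Y\ne X_{kl}}\chi_k(Y)\ln\left|\frac{\zeta_k(X_{kl})+\zeta_k(Y)}{\zeta_k(X_{kl})-\zeta_k(Y)}\right| .
\end{equation}
Finally, let $\eta=\max|\Im\chi_{kl}|$, with $\eta=0$ if there are no crossings. One always has $\eta<\frac12$, and $\eta=0$ for Hermitian $C$.

\begin{theorem}\label{main}
Let $C$ satisfy Assumption \ref{assump} and let $\vec a$ be generic. Then $\beta=\beta(-t\vec a;C)$ has no poles for large $t$, and the following holds as $t\to+\infty$.
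\begin{itemize}
\item[\rm(i)] If $m_{kl}=0$, that is, if $l=\sigma(k)$, then
\[
\beta_{kl}=\ho_k\sqrt{\frac{-s_k-s_l}2}+\Boh(t^{-1+3\eta}).
\]
\item[\rm(ii)] If $m_{kl}>0$, write $A=A_{kl}$, $A'=A_{lk}$, $\Omega=|A+A'|(1+AA')$, and drop the indices from $\epsilon_{kl},\chi_{kl},\xi_{kl}$. Then
\[
\beta_{kl}=\frac{\epsilon\,\hc_{kl}\,e^{-\pi\chi/2}}{2\sqrt\pi\,\xi^{1/4}}\sqrt{\frac{(1+A)(1+A')}{\Omega}}
\Big(\Gamma(1+\ii\chi)e^{-\ii\psi}+\Gamma(1-\ii\chi)e^{\ii\psi}\Big)+\Boh(t^{-1+3\eta}),
\]
where
\begin{equation}\label{psi}
\psi=\frac{|3A-A^3+3A'-A'^3|}6\,\xi^{3/2}+\chi\ln\big(2\Omega\,\xi^{3/2}\big)+\epsilon(\phi_{kl}+\phi_{lk})-\frac\pi4 .
\end{equation}
\item[\rm(iii)] If $m_{kl}<0$, then $\beta_{kl}=\Boh(t^{-1+3\eta})$.
\end{itemize}
If $\I=\emptyset$, the error term improves to $\Boh(t^{-7/4+9\eta/2})$.
\end{theorem}

When $\pm1$ are not eigenvalues of $C$, the curves form a grid and the formulas simplify. Let $\Pi_k$ be the projection onto the first $k$ coordinates, and put $\Delta_{kl}=\det(I-\Pi_kC\Pi_lC)$.

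\begin{corollary}\label{cor}
Let $\|C+C^*\|<2$. Then case {\rm(ii)} holds for all $k,l$ on every ray \eqref{ray}, with $\epsilon=A=A'=1$, $\xi=-s_k-s_l$ and
\[
e^{2\pi\chi_{kl}}=\frac{\Delta_{kl}\,\Delta_{k-1,l-1}}{\Delta_{k-1,l}\,\Delta_{k,l-1}},\qquad
\phi_{kl}=\sum_{j\ne l}\chi_{kj}\ln\left|\frac{\sqrt{a_k+a_l}+\sqrt{a_k+a_j}}{\sqrt{a_k+a_l}-\sqrt{a_k+a_j}}\right| .
\]
If $C$ is also Hermitian, then
\[
\beta_{kl}=\frac{\hc_{kl}}{|\hc_{kl}|}\frac{\sqrt{-2\chi}}{\xi^{1/4}}\cos\Big(\frac23\xi^{3/2}+\chi\ln(8\xi^{3/2})+\phi_{kl}+\phi_{lk}-\arg\Gamma(1+\ii\chi)-\frac\pi4\Big)+\Boh(t^{-7/4}),
\]
where the leading term is zero if $\hc_{kl}=0$.
\end{corollary}

For Hermitian $C$, the $\hc_{kl}$ are partial correlation coefficients, also known as Schur parameters \cite{Con}. For $n=2$ and $\|C\|<1$ they are
\[
\hc_{11}=c_{11},\qquad\hc_{12}=\frac{c_{12}}{\sqrt{1-c_{11}^2}},\qquad
\hc_{22}=\frac{c_{22}(1-c_{11}^2)+c_{11}|c_{12}|^2}{1-c_{11}^2-|c_{12}|^2}.
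\]
Thus $\beta_{22}$ can oscillate at leading order although $c_{22}=0$. The growing entries need not sit where $C$ is large, either. If $C$ is a $2\times2$ Hermitian unitary matrix with $c_{12}\ne0$, however small, then $\sigma(1)=2$. So $\beta_{12}$ and $\beta_{21}$ grow, while $\beta_{11}$ and $\beta_{22}$ decay.

\begin{remark}[Comparison with \cite{LYZ}]
The matrices considered there are direct sums of $1\times1$ blocks and antidiagonal $2\times2$ blocks, and RH problem \ref{rhp} splits in the same way. A $2\times2$ block depends on $\vec s$ only through $s_k+s_l$, so we may take $a_k\ne a_l$, and its arrangement is then generic. Moreover, $\omega_k=c_{kl}$ if $c_{kl}c_{lk}=1$, while $\hc_{kl}=c_{kl}$ and $\phi_{kl}=0$ otherwise. Applied block by block, Theorem \ref{main} therefore gives all leading terms of \cite[Theorem 2.2]{LYZ} on every ray.

On oscillatory blocks our error bound is smaller than the $\Boh(t^{-1})$ stated there if $\eta<\frac16$, and larger if $\eta>\frac16$. We do not expect that it can be lowered, because the cubic term formally produces a third harmonic of order $t^{-7/4+9\eta/2}$.
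\end{remark}

\begin{remark}[Limits of the result]
For general $C$ we prove nothing on nongeneric rays, or on rays with two equal $a_j$. These sets do carry transitions. Near $a_1=a_2$ this is shown in \cite{DXZ}. For a nongeneric ray, take $C=vv^*$ with $v=(\sin\vartheta,\cos\vartheta)^T$ and $0<\vartheta<\pi/2$. Then $\hc_{11}=\sin^2\vartheta$ for $a_1>2a_2$, but $\hc_{11}=0$ for $a_1<2a_2$. The leading oscillation of $\beta_{11}$ is thus switched off across the ray $a_1=2a_2$.

If $\hc_{kl}\neq0$, the explicit term in (ii) has amplitude of order $t^{-1/4+3|\Im\chi_{kl}|/2}$. This exceeds the error if $\eta<\frac14$ or $|\Im\chi_{kl}|=\eta$, so always for Hermitian $C$. Otherwise (ii) may give only an upper bound for some entries.
\end{remark}

\paragraph{Strategy of proof}
We apply the Deift--Zhou method \cite{DZ93} to the $2n\times2n$ RH problem of \cite{BC}, which no longer splits. We collapse its contour onto $\mathbb R$ and make a triangular change of basis in each half-plane. This change is invisible at infinity because the $a_j$ are distinct. It isolates the Hastings--McLeod pairs well enough for the $g$-functions of \cite{LYZ} to be used with the involution \eqref{basis}. At each real point we then factor the jump matrix according to the order of the phase derivatives, much as Beals and Coifman \cite{BeC} factor according to the order of exponentials. The graphs of these derivatives are the curves $\cL_\mu$. The main point is Lemma \ref{lem:LDU}: the factorizations always exist, and their pivots are Schur complements of $G$ or reciprocals of these. Only $2\times2$ local models remain, of parabolic cylinder type at crossings and of Airy type at vertices.

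Section \ref{sec:setup} contains the RH problem and the linear algebra, Section \ref{sec:RH} the steepest descent analysis, and Section \ref{sec:proof} the computation of the leading terms.

\paragraph{Notations}
We write $[n]=\{1,\dots,n\}$ and $\sigma_3=\diag(1,-1)$. For a matrix $M$, we write $\Re M=(M+M^*)/2$ and $M^{-*}=(M^*)^{-1}$. Submatrices are denoted by $M_{FK}$ and $M_F=M_{FF}$, and $[M]_{12}$ is the upper right $n\times n$ block. Logarithms and powers are principal unless stated otherwise. The $+$ side of a contour is on its left. The positive constant $c_0$ does not depend on $t$ and may change from line to line.

\section{The RH problem setup}\label{sec:setup}

\subsection{An RH characterization of $\beta$}

Let $\theta(\lambda)=\ii(\lambda^3I/6+\lambda\mathbf s)$ and $\Theta=\diag(\theta,-\theta)$. Let $\gamma_+$ run in the upper half-plane from $\infty e^{5\pi\ii/6}$ to $\infty e^{\pi\ii/6}$, and let $\gamma_-=-\gamma_+$, oriented from right to left.

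\begin{rhp}\label{rhp}\hfill
\begin{itemize}
\item[\rm(a)] $\Xi$ is a $2n\times2n$ matrix function, analytic off $\gamma_+\cup\gamma_-$.
\item[\rm(b)] $\Xi_+=\Xi_-e^{\Theta}\smat IC0Ie^{-\Theta}$ on $\gamma_+$, and $\Xi_+=\Xi_-e^{\Theta}\smat I0CIe^{-\Theta}$ on $\gamma_-$.
\item[\rm(c)] $\Xi(\lambda)=I+\Xi_1/\lambda+\Boh(\lambda^{-2})$ as $\lambda\to\infty$.
\end{itemize}
\end{rhp}

We use the following result of \cite[Sections 3 and 5]{BC}; see also \cite[Section 3.1]{LYZ}. Wherever this problem is solvable, its solution is unique, $\beta$ is regular, and
\begin{equation}\label{recover}
\beta(\vec s;C)=-\ii[\Xi_1]_{12}.
\end{equation}
The sign agrees with \eqref{plus}, since the first Neumann term of $[\Xi_1]_{12}$ is $-\frac1{2\pi\ii}\int_{\gamma_+}e^\theta Ce^\theta d\lambda$, whose entries are $\ii c_{kl}\Ai(s_k+s_l)$.

\subsection{The matrix $G$ and the curves}\label{sec:alg}

The normal form \eqref{basis} is familiar from the classification of $GL_p\times GL_q$-orbits on flag varieties \cite{MO}. We include a short proof.

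\begin{lemma}\label{lem:G}
A basis as in \eqref{basis} exists. For $j\in\I$, column $j'$ of $G$ is $\omega_j$ times column $j$, and row $j'$ is $\overline\omega_j$ times row $j$. If $F$ contains at most one label of each curve, then $\Re G_F>0$.
\end{lemma}

\begin{proof}
Let $E_j=E\cap\mathrm{span}(e_1,\dots,e_j)$. The complete flags $(E_j)_{j\in\I}$ and $(CE_j)_{j\in\I}$ of $E$ have a common adapted basis, by the Bruhat decomposition. So there are a permutation $\sigma$ of $\I$ and vectors $w_j\in E$ of height $j$ such that $Cw_j$ has height $\sigma(j)$. The number $\#\{i\in\I:i\le j,\ \sigma(i)\le k\}=\dim(E_j\cap CE_k)$ is symmetric in $j$ and $k$, because $C^2=I$ on $E$. Hence $\sigma=\sigma^{-1}$. For $j<\sigma(j)$ take the vectors $w_j$ and $Cw_j$. For $j=\sigma(j)$ take one of $w_j\pm Cw_j$ that has height $j$. Normalizing gives \eqref{basis}.

By Assumption \ref{assump}, $-I\le\Re C\le I$, and $(\Re C)v=\pm v$ is equivalent to $Cv=\pm v$. Therefore $E=\ker(I-(\Re C)^2)$, and $C^*=C$ on $E$. It follows that $H=\smat ICCI$ satisfies $\Re H\ge0$, that $\ker\Re H=\{(-Cv,v):v\in E\}$, and that both $H$ and $H^*$ annihilate this kernel. Now $G=\diag(B,B)^*H\diag(B,B)$, and $\diag(B,B)^{-1}$ maps the kernel onto the span of the vectors $e_{j'}-\omega_je_j$. This proves the remaining claims.
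\end{proof}

In particular, $G^X$ and $\chi(X)$ do not depend on the choice of labels. The exchange $k\leftrightarrow n+k$ preserves $G$, so it carries $G^X$ to $G^{\widetilde X}$, where $\widetilde X$ is the mirror image of $X$. At a crossing $Y$ of $\cL_\mu$ and $\cL_\nu$ we thus have
\[
G^Y_{\mu\mu}e^{2\pi\chi(Y)}=G^Y_{\mu\mu}-G^Y_{\mu\nu}G^Y_{\nu\mu}/G^Y_{\nu\nu}.
\]
Schur complements inherit the property $\Re M>0$. Hence both this number and $G^Y_{\mu\mu}$ lie in the open right half-plane, and both are positive if $C=C^*$. This shows that \eqref{chat} is well defined, that $\eta<\frac12$, and that
\begin{equation}\label{branch}
\ln\big(G^Y_{\mu\mu}e^{2\pi\chi(Y)}\big)=\ln G^Y_{\mu\mu}+2\pi\chi(Y).
\end{equation}

\begin{lemma}\label{lem:curves}
The curves $\cL_k$ and $\cL_{n+l}$ coincide if $m_{kl}=0$ and are disjoint if $m_{kl}<0$. If $m_{kl}>0$, they cross once, transversally, and
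\[
\sgn(A_{kl}+A_{lk})=\epsilon_{kl},\qquad\chi_k(X_{kl})=\epsilon_{kl}\chi_{kl}.
\]
The nongeneric $\vec a$ form a relatively closed null set.
\end{lemma}

\begin{proof}
The intersection properties are immediate if one of the curves is a half-line. Consider two hyperbolas $\cL_j,\cL_k$ with $j<k$. They are the graphs of $q_j(p)=a_{\sigma(j)}+r_j^2/(p-a_j)$, $p>a_j$, and of the analogous $q_k$. If $\sigma(j)<\sigma(k)$, then $r_j>r_k$ and $q_j>q_k$ throughout. If $\sigma(j)>\sigma(k)$, the quadratic $(p-a_j)(p-a_k)(q_j-q_k)$ is positive at $a_j$ and has negative leading coefficient. It then has exactly one root $p>a_j$, which is simple. Since $\cL_{n+l}=\cL_{\sigma(l)}$ for $l\in\I$, this is the stated criterion.

For large $\zeta$, the curves beyond $X_k(\zeta)$ are $\cL_1,\dots,\cL_{k-1}$. So $\cL_{n+l}$ is beyond the points of $\cL_k$ with $\zeta>\zeta_k(X_{kl})$ exactly when $\sigma(l)<k$. On the other hand, $q-p$ increases with $\zeta$ along $\cL_k$. At $X_{kl}$ the slope $d(q+p)/d(q-p)$ is $2A/(1+A^2)$ on $\cL_k$ and $-2A'/(1+A'^2)$ on $\cL_{n+l}$. Comparing slopes, the same event occurs exactly when $A+A'<0$. This proves the first identity, and the second follows from the definition of $\chi_k$.

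Crossings and vertices depend continuously on $\vec a$, so the nongeneric set is closed. Divide $[n]$ into classes: the orbits of $\sigma$ in $\I$, and singletons. A class determines one curve or two mirror curves, and scaling its $a_j$ dilates these curves. At a triple point, some class supplies exactly one of the three curves. A vertex that is a crossing involves two classes, since distinct mirror hyperbolas meet on $p=q$ and have their vertices off that line. In both cases a curve of one class passes through a point determined by the other classes. A ray from the origin meets a curve at most once, so each such incidence occurs for at most one scaling of that class. Fubini's theorem completes the proof.
\end{proof}

From now on $\vec a$ is generic. Away from crossings, put $h_k(\zeta)=G^{X_k(\zeta)}_{kk}$. For large $\zeta$ this is $\det(B^*B)_{[k]}/\det(B^*B)_{[k-1]}=1$. Near a crossing $Y$, it equals $G^Y_{kk}e^{2\pi\chi(Y)}$ on the side where the other curve is beyond, and $G^Y_{kk}$ on the other side. By \eqref{branch},
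\begin{equation}\label{h}
\ln h_k(\zeta)=2\pi\sum_{Y:\ \zeta_k(Y)>\zeta}\chi_k(Y).
\end{equation}
For $j\in\I$, the points $X_{\sigma(j)}(\zeta)$ and $X_j(1/\zeta)$ are mirror images. Lemma \ref{lem:G} therefore gives
\begin{equation}\label{hsym}
h_{\sigma(j)}(\zeta)=G^{X_j(1/\zeta)}_{j'j'}=|\omega_j|^2h_j(1/\zeta).
\end{equation}

\subsection{Rescaling and reduction to the real line}

Let $\tau=t^{3/2}$. The function $\Xi(\sqrt tz)e^{\Theta(\sqrt tz)}$ has constant jumps, so its restriction to the region between the two contours extends to an entire function $\Psi_0$. Define
\[
\Psi=\begin{cases}\Psi_0U_\infty,&\Im z>0,\\ \Psi_0L_\infty^{-1},&\Im z<0,\end{cases}\qquad
U_\infty=\mat{B^{-*}}{CB}0B,\qquad L_\infty=\mat{B^{-1}}0{-B^*C}{B^*}.
\]
Then
\begin{equation}\label{outside}
\Psi=\Xi e^\Theta\diag(B^{-*},B)\ \text{ above }\gamma_+,\qquad \Psi=\Xi e^\Theta\diag(B,B^{-*})\ \text{ below }\gamma_-.
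\end{equation}
On $\mathbb R$, oriented from left to right, $\Psi_+=\Psi_-W$ with
\[
W=L_\infty U_\infty=\mat{B^{-1}B^{-*}}{B^{-1}CB}{-B^*CB^{-*}}{B^*(I-C^2)B}.
\]
By \eqref{basis}, and because $C^*=C$ on $E$,
\begin{equation}\label{sparse}
We_{j'}=\omega_je_j,\qquad e_{j'}^TW=-\overline\omega_je_j^T,\qquad j\in\I .
\end{equation}

The link between $W$ and $G$ is Tucker's principal pivot transform (see \cite{Tsa}), which we use with the following signs. If $M_F$ is invertible and $K$ is the complement of $F$, set
\[
M*F=\mat{M_F^{-1}}{M_F^{-1}M_{FK}}{-M_{KF}M_F^{-1}}{M_K-M_{KF}M_F^{-1}M_{FK}}.
\]
The graph of $M*F$ arises from the graph $\{(v,w):w=Mv\}$ by the substitutions $(v_i,w_i)\mapsto(-w_i,-v_i)$ for $i\in F$. The resulting subspace is a graph exactly when $M_F$ is invertible. Hence $(M*F)_{F'}$ is invertible if and only if $M_{F\triangle F'}$ is, and then $(M*F)*F'=M*(F\triangle F')$. Here $\triangle$ is the symmetric difference. Direct substitution gives
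\begin{equation}\label{WG}
W=G*[n].
\end{equation}

\section{Asymptotic analysis of the RH problem for $\Psi$}\label{sec:RH}

\subsection{First transformation: $\Psi\to T$}

For $j\in\I$ put $b_j=2\sqrt{r_j}$, and let $Z_j(z)$ be the solution of $z=\sqrt{r_j}(Z+1/Z)$ with $|Z|>1$. For $j\notin\I$ put $Z_j(z)=z$. Following \cite{LYZ}, define
\[
g_j(z)=\begin{cases}\frac16z^3-a_jz,&j\notin\I,\\[2pt] \frac16(z^2-b_j^2)^{3/2}-\frac12(a_j-a_{\sigma(j)})z,&j\in\I,\end{cases}\qquad g_{n+j}=-g_j .
\]
Here $(z^2-b_j^2)^{3/2}$ is cut along $[-b_j,b_j]$ and behaves like $z^3$ at infinity. The matrix $g=\diag(g_1,\dots,g_{2n})$ is odd, and $\ii\tau g(z)=\Theta(\sqrt tz)+\Boh(1/z)$. We set $T=\Psi e^{-\ii\tau g}$, so that
\[
T_+=T_-e^{\ii\tau g_-}We^{-\ii\tau g_+}\quad\text{on }\mathbb R .
\]
We abbreviate $M^g=e^{\ii\tau g}Me^{-\ii\tau g}$.

The indices $j$ and $j'$, for $j\in\I$, are \emph{inactive} at $x\in\mathbb R$ if $|x|<b_j$. All other indices are \emph{active}, and for them $g_\mu(x)$ is real. For an inactive pair,
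\begin{equation}\label{band}
g_{j,\pm}=g_{j',\mp},\qquad \Re(\ii g_{j,\pm})=\pm\tfrac16(b_j^2-x^2)^{3/2}.
\end{equation}
Let $W(x)$ be the direct sum of the principal submatrix of $W$ on the active indices and the blocks $\smat0{\omega_j}{-\overline\omega_j}0$ on the inactive pairs $(j,j')$. By \eqref{sparse}, a nonzero entry of $W-W(x)$ lies in the row or column of some inactive $j$, and not in the row or column of any inactive $j'$. So \eqref{band} gives
\begin{equation}\label{negl}
e^{\ii\tau g_-}\big(W-W(x)\big)e^{-\ii\tau g_+}=\Boh(e^{-c_0\tau}),
\end{equation}
uniformly on compact subsets of the intersection of the intervals $(-b_j,b_j)$ that contain $x$.

\subsection{Second transformation: $T\to S$}

Put $X(x,y)=(x^2/2-y,\ x^2/2+y)$. For active indices one computes
\begin{equation}\label{graphs}
X(x,g_k'(x))=X_k(|Z_k(x)|),\quad k\in[n],\qquad X(x,g_{j'}'(x))=X_j(1/|Z_j(x)|),\quad j\in\I.
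\end{equation}
So the graphs of the $g_\mu'$ trace out the curves $\cL_\mu$. A \emph{cluster} at $x$ is a maximal set of active indices with a common value of $g_\mu'(x)$. We order the clusters by decreasing value. By genericity, a cluster is a singleton, a \emph{crossing pair}, or a \emph{vertex pair} $\{j,j'\}$ at $x=\pm b_j$. We call $x$ \emph{critical} if some cluster is a pair. There are finitely many critical points, none of them zero. Several pairs may belong to the same critical point.

\begin{lemma}\label{lem:LDU}
For every real $x$ there is a unique factorization $W(x)=L(x)D(x)U(x)$ of the following form. The factors $L$ and $U$ are the identity on the inactive indices, and are lower and upper block unitriangular with respect to the clusters. The factor $D$ is block diagonal with respect to the clusters and the inactive pairs. On the cluster $K$ with value $y$,
\begin{equation}\label{DK}
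D(x)_K=G^{X}_K*(K\cap[n]),\qquad X=X(x,y).
\end{equation}
\end{lemma}

\begin{proof}
For any real $y$, let $F$ and $K$ be the sets of active indices with $g'_\mu(x)>y$ and $g'_\mu(x)=y$, respectively. Let $X=X(x,y)=(p,q)$. We claim that
\begin{equation}\label{sets}
F\triangle[n]=F_X\sqcup(K\cap[n]),
\end{equation}
where $F_X$ consists of one label of each curve beyond $X$.

For $k\notin\I$, the left side contains $k$ exactly when $p\le a_k$, and contains $n+k$ exactly when $q<a_k$. This is as claimed. For $j\in\I$, its intersection with $\{j,j'\}$ is
\begin{itemize}
\item $\{j\}$, if the pair is inactive or $y\ge g_j'(x)$;
\item empty, if $g_{j'}'(x)\le y<g_j'(x)$;
\item $\{j'\}$, if $y<g_{j'}'(x)$.
\end{itemize}
The hyperbola $\cL_j$ is beyond $X$ unless the pair is active and $g_{j'}'(x)\le y\le g_j'(x)$. This proves \eqref{sets}.

The set \eqref{sets} has at most one label of each curve. By Lemma \ref{lem:G} and \eqref{WG}, $W_F$ is invertible. As $y$ is arbitrary, block Gaussian elimination gives existence and uniqueness, with $D(x)_K=(W*F)_K$. Finally, $W*F=(G*F_X)*(K\cap[n])$, and restricting to $K$ gives \eqref{DK}.
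\end{proof}

The factors are constant between critical points. For noncritical $x$ and active $\mu$, write $d_\mu(x)=D(x)_{\mu\mu}$. By \eqref{DK}, these numbers lie in the right half-plane, and
\begin{equation}\label{pivots}
d_{n+k}(x)=d_k(x)^{-1}=h_k(|Z_k(x)|).
\end{equation}
For large $|x|$ the order of the indices is $n,\dots,1,n+1,\dots,2n$. In this order $L_\infty$ and $U_\infty$ are unitriangular, so there $(L,D,U)=(L_\infty,I,U_\infty)$.

Let $Q(x)$ stand for $U(x)$ in the upper half-plane and for $L(x)^{-1}$ in the lower one. Choose $x_\infty$ large, then $\rho$ small, then $\varepsilon<\rho$ small. Define the lens
\[
\mathcal U=\{z:|\Im z|<\varepsilon+\max(0,|\Re z|-x_\infty)/\sqrt3\},
\]
and surround each critical point $x_0$ by the box $\mathcal B_{x_0}=\{|\Re z-x_0|<\rho,\ |\Im z|<\varepsilon\}$. Outside the boxes we set
\[
S=T\,\big(Q(\Re z)^{g}\big)^{-1}\ \text{ in }\mathcal U,\qquad S=T\ \text{ outside }\mathcal U.
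\]

Let $z\in\overline{\mathcal U}$ have real part at distance at least $\rho$ from the critical points, and let $\mu$ precede $\nu$ at $\Re z$. Then $\Re(g_\mu'-g_\nu')(z)\ge c_0$. For bounded $z$ this holds by continuity. For large $z$ it follows from $g_k'=z^2/2-a_k+\Boh(z^{-2})$ and $\Re z^2\ge|z|^2/2$. Integrating vertically, we find
\begin{equation}\label{lens}
Q(\Re z)^g=I+\Boh(e^{-c_0\tau|\Im z|}).
\end{equation}
Hence the jumps of $S$ on $\partial\mathcal U$ are exponentially close to $I$. On $\mathbb R$ outside the boxes, \eqref{band} and \eqref{negl} give
\begin{equation}\label{Sjump}
S_+=S_-\big(D(x)+\Boh(e^{-c_0\tau})\big),
\end{equation}
and the error vanishes for large $|x|$.

We may take $\gamma_+\cup\gamma_-=\sqrt t\,\partial\mathcal U$. Since $B$ is upper unitriangular and the $a_j$ decrease strictly, conjugation by $e^\Theta$ makes the constant factors in \eqref{outside} exponentially close to $I$ as $z\to\infty$ outside $\mathcal U$. Inside $\mathcal U$, $S=\Psi_0e^{-\ii\tau g}$ for large $z$. Thus
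\begin{equation}\label{S1}
S=I+S_1/z+\Boh(z^{-2}),\qquad[\Xi_1]_{12}=\sqrt t\,[S_1]_{12}.
\end{equation}

We also need to compare the factorizations at a critical point $x_0$ and at $x=x_0\pm\rho$. For each pair $K$ at $x_0$ that is active at $x$, let $D(x_0)_K=l_KD(x)_Ku_K$ be the Gauss factorization in the order valid at $x$. Let $\mathsf q_K=u_K$ in the upper half-plane and $\mathsf q_K=l_K^{-1}$ in the lower one. On the side $\Re z=x$ of $\mathcal B_{x_0}$, let $\mathsf q$ be the direct sum of these blocks and an identity matrix. On the horizontal sides let $\mathsf q=I$.

\begin{lemma}\label{lem:compare}
The matrix $Q(x_0)^g$ and its inverse are bounded in $\mathcal B_{x_0}$, uniformly in $\tau$. On the horizontal sides $Q(x_0)^g=I+\Boh(e^{-c_0\tau})$. On the vertical sides,
\[
(\mathsf qQ(x_0))^g=Q(\Re z)^g+\Boh(e^{-c_0\tau}).
\]
\end{lemma}

\begin{proof}
Let $K=\{j,j'\}$ be a vertex pair at $x_0$. Property \eqref{sparse} persists when the earlier clusters are eliminated. Hence
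\begin{equation}\label{vertexblock}
D(x_0)_K=\mat d{\omega_j}{-\overline\omega_j}0,
\end{equation}
where $d\ne0$ by \eqref{DK}. The pair is coupled to the other indices only through $j$, and the inverse of \eqref{vertexblock} has zero $(j,j)$ entry. So eliminating $K$ does not change the later rows and columns. Moreover,
\begin{equation}\label{zeros}
\begin{gathered}
U(x_0)-I\text{ vanishes in row $j$ and column }j',\\
L(x_0)^{\pm1}-I\text{ vanishes in row $j'$ and column }j.
\end{gathered}
\end{equation}
By \eqref{band} and \eqref{zeros}, the exponential factor of each nonzero off-diagonal entry of $Q(x_0)^g$ has modulus at most $1$ on $\mathbb R\cap\mathcal B_{x_0}$. If $\mu$ is in an earlier cluster than $\nu$, then $\Re(g_\mu'-g_\nu')\ge c_0$ in the box, by continuity at $x_0$. Thus $Q(x_0)^g=I+\Boh(e^{-c_0\tau|\Im z|})$. Since $\det Q=1$, the first two claims follow.

If $|x|>|x_0|$, the same indices are active at $x$ and $x_0$, and uniqueness gives $\mathsf qQ(x_0)=Q(x)$. If $|x|<|x_0|$, the vertex pairs are inactive at $x$. By the first paragraph, deleting their rows and columns from $L(x_0)$, $D(x_0)$ and $U(x_0)$ gives the block factorization on the remaining indices. By \eqref{zeros}, this deletion commutes with inverting $L(x_0)$. Uniqueness now shows that $\mathsf qQ(x_0)-Q(x)$ is supported on the deleted rows and columns, and only in the positions allowed by \eqref{zeros}. By \eqref{band}, the exponential factors in these positions are exponentially small at $x\pm\ii0$. They remain so on the whole side if $\varepsilon$ is small.
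\end{proof}

\subsection{Global parametrix}

Taking the product over the crossings on $\cL_k$, define
\[
f_k(\zeta)=\prod_Y\left(\frac{\zeta-\zeta_k(Y)}{\zeta+\zeta_k(Y)}\right)^{\ii\chi_k(Y)},\qquad
\delta_k(z)=f_k(Z_k(z)),\qquad\delta_{n+k}=1/\delta_k .
\]
Let $N^0$ be the identity on the labels of half-lines, and let it equal
\begin{equation}\label{N0}
\big(1-Z_j^{-2}\big)^{-1/2}\mat1{\ii\ho_j/Z_j}{-\ii\ho_j^{-1}/Z_j}1
\end{equation}
on each pair $(j,j')$. Put $\delta=\diag(\delta_1,\dots,\delta_{2n})$ and $N=N^0\delta$.

\begin{lemma}\label{lem:N}
The function $N$ is analytic and invertible off $\mathbb R$, and $N_+=N_-D(x)$ at noncritical $x$. At infinity $N=I+N_1/z+\Boh(z^{-2})$. The only nonzero entries of $[N_1]_{12}$ are $\ii\ho_j\sqrt{r_j}$, in the positions $(j,\sigma(j))$ with $j\in\I$.
\end{lemma}

\begin{proof}
For real $\zeta$, let $\widehat f_k(\zeta)$ be the product defining $f_k$ with each quotient replaced by its modulus. By \eqref{h},
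\begin{equation}\label{fbdry}
f_{k,\pm}(\zeta)=h_k(|\zeta|)^{\mp1/2}\widehat f_k(\zeta).
\end{equation}
Together with \eqref{pivots}, this gives the jump on the active indices.

For $j\in\I$, \eqref{h} and \eqref{hsym} imply $\chi_{\sigma(j)}(\widetilde Y)=-\chi_j(Y)$ and $\pi\sum_Y\chi_j(Y)=-\ln|\omega_j|$. Hence $f_{\sigma(j)}(\zeta)f_j(1/\zeta)=|\omega_j|^{\mp1}$ for $\pm\Im\zeta>0$. In other words,
\begin{equation}\label{second}
\delta_{j'}(z)=|\omega_j|^{\pm1}f_j(1/Z_j(z)),\qquad\pm\Im z>0 .
\end{equation}
On $(-b_j,b_j)$ we have $Z_{j,+}Z_{j,-}=1$. So $\delta_{j',+}/\delta_{j,-}=\delta_{j,+}/\delta_{j',-}=|\omega_j|$ there. The boundary values of the scalar factor in \eqref{N0} have ratio $-\ii Z_{j,+}$, so \eqref{N0} has the jump $\smat0{\ho_j}{-\ho_j^{-1}}0$. These two facts give the jump on the inactive pairs. The expansion follows from $Z_j\sim z/\sqrt{r_j}$.
\end{proof}

Let $x>0$ be noncritical, let $\mu$ be an active label of $\cL_k$, and let $X(x,g_\mu'(x))=X_k(\zeta)$. From \eqref{hsym}, \eqref{pivots}, \eqref{fbdry} and \eqref{second} we obtain
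\begin{equation}\label{dplus}
\delta_{\mu,+}(\pm x)=\sqrt{d_\mu(x)}\ \widehat f_k(\zeta)^{\pm1}.
\end{equation}

\subsection{Local parametrices}

Fix a critical point $x_0$. In $\mathcal B_{x_0}$ we set
\[
P=N\,V\,Q(x_0)^g,
\]
where $V$ is the identity except for one $2\times2$ block $V_K$ for each crossing pair or vertex pair $K$ at $x_0$.

\paragraph{Crossing pairs.}
Order $K=(\mu,\nu)$ so that $\varphi=g_\mu-g_\nu$ has $\kappa=\varphi''(x_0)>0$. This is possible by transversality. Define the conformal coordinate $w$ by $w^2/2=\tau(\varphi(z)-\varphi(x_0))$ and $w'(x_0)=\sqrt{\tau\kappa}$. Take $\Phi^{\PC}$, $N^{\PC}$ and $\chi_0$ from Appendix \ref{app:PC} with $M=D(x_0)_K$. By \eqref{branch} and \eqref{pivots}, $\chi_0=\pm\chi(X)$ for the corresponding crossing $X$. Put
\[
V_K=N^{\PC}(w)^{-1}e^{\ii\tau\varphi(x_0)\sigma_3/2}\,\Phi^{\PC}(w)\,e^{-\ii\tau\varphi(z)\sigma_3/2}.
\]
The diagonal matrix
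\[
H_K=\delta_K\,N^{\PC}(w)^{-1}e^{\ii\tau\varphi(x_0)\sigma_3/2}
\]
has no jump, and $H_K^{\pm1}=\Boh(|z-x_0|^{-2\eta})$. Since $2\eta<1$, it is analytic and invertible in the box. The ratios of its two entries are $\Boh(\tau^\eta)$. It follows that $\delta_KV_K=H_K\Phi^{\PC}e^{-\ii\tau\varphi\sigma_3/2}$ is bounded at $x_0$ and has the jump $D(x_0)_K^g$.

\paragraph{Vertex pairs.}
For $K=(j,j')$, put $w=(\tau/4)^{2/3}(b_j^2-z^2)$. Then $\ii\tau(g_j-g_{j'})/2=\pm\frac23w^{3/2}$ for $\pm\Im z>0$. The block \eqref{vertexblock} equals $\Lambda_-^{-1}\smat11{-1}0\Lambda_+$, where $\Lambda_+=\diag(d,\omega_j)$ and $\Lambda_-=\diag(1,d/\overline\omega_j)$. For $x_0=-b_j$, use Appendix \ref{app:Ai} to define
\[
V_K=\Lambda_\pm^{-1}N^{\Ai}(w)^{-1}\Phi^{\Ai}(w)\,e^{\mp\frac23w^{3/2}\sigma_3}\Lambda_\pm,\qquad\pm\Im z>0 .
\]
For $x_0=b_j$ the map $w$ exchanges the half-planes, and we use $\overline{\Phi^{\Ai}(\overline w)}$ and $\overline{N^{\Ai}(\overline w)}$ instead.

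On the active side $D(x)_K=\Lambda_-^{-1}\Lambda_+$. So $N_K\Lambda_\pm^{-1}$ has no jump there, and it has the jump $\smat01{-1}0$ on the inactive side. Therefore $N_K\Lambda_\pm^{-1}(N^{\Ai})^{-1}$ and its inverse have no jumps. Both are $\Boh(|z-x_0|^{-1/2})$, because a vertex is not a crossing, and hence both are analytic.

\paragraph{Jump and matching.}
The blocks of $N^0$ that belong neither to vertex pairs nor to inactive pairs are analytic in the box. Thus $NV$ has the jump $e^{\ii\tau g_-}D(x_0)e^{-\ii\tau g_+}$, and
\begin{equation}\label{Pjump}
P_+=P_-e^{\ii\tau g_-}W(x_0)e^{-\ii\tau g_+}\quad\text{on }\mathbb R\cap\mathcal B_{x_0}.
\end{equation}
By Lemma \ref{lem:compare} and the appendices, $P_\pm$ and $P_\pm^{-1}$ are bounded on this segment by a power of $\tau$.

For small $\varepsilon$, each coordinate $w$ maps the vertical sides into $|\arg(\pm w)|\le\pi/4$. It maps the horizontal sides into closed subsectors of the open half-planes. So \eqref{Aiasy} and \eqref{PCasy} give
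\begin{equation}\label{match}
NV=(I+\cE_1+\cE_2)\,N\,\mathsf q^g\quad\text{on }\partial\mathcal B_{x_0},
\end{equation}
where
\begin{equation}\label{E1}
\cE_1=\sum_{K\text{ crossing}}N^0\,\frac{H_K\Phi_1H_K^{-1}}{w}\,(N^0)^{-1}=\Boh(\tau^{-1/2+\eta}),\qquad\cE_2=\Boh(\tau^{-1}).
\end{equation}
Here each $2\times2$ block is padded with zeros, and $w$ and $\Phi_1$ depend on $K$. The function $\cE_1$ is analytic in the box except for at most a simple pole at $x_0$.

\subsection{Final transformation}

Let $R=TP^{-1}$ in the boxes and $R=SN^{-1}$ elsewhere, and orient the boundaries of the boxes clockwise. The jump contour of $R$ is a fixed finite union of segments and rays. By \eqref{match}, \eqref{lens} and Lemma \ref{lem:compare}, the jump on each $\partial\mathcal B_{x_0}$ is
\[
J_R=I+\cE_1+\cE_2+\Boh(e^{-c_0\tau}).
\]
On $\mathbb R\cap\mathcal B_{x_0}$, \eqref{Pjump} and \eqref{negl} give
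\[
J_R-I=P_-e^{\ii\tau g_-}(W-W(x_0))e^{-\ii\tau g_+}P_+^{-1}=\Boh(e^{-c_0\tau}).
\]
On the rest of the contour, $J_R-I$ is exponentially small in $L^1\cap L^\infty$, by \eqref{lens} and \eqref{Sjump}.

Thus $\|J_R-I\|_{L^1\cap L^\infty}=\Boh(\tau^{-1/2+\eta})\to0$. By the small norm theorem \cite{Deift,DZ93}, the problem for $R$ is solvable for large $t$, and $R_-$ is given by its Neumann series. Undoing the transformations then solves RH problem \ref{rhp}. The coefficient of $1/z$ in $R$ is $R_1=-\frac1{2\pi\ii}\int R_-(J_R-I)\,dz$, so
\begin{equation}\label{R1}
R_1=\sum_{x_0}\Res_{z=x_0}\cE_1+\Boh(\tau^{-1+2\eta}).
\end{equation}

Suppose that $\I=\emptyset$. Then $N$ is diagonal and every pair has the form $\{k,n+l\}$. So $\cE_1$ has zero diagonal $n\times n$ blocks, and by \eqref{PCasy} the off-diagonal blocks of $\cE_2$ are $\Boh(\tau^{-3/2+\eta})$. The term of the Neumann series that is quadratic in $\cE_1$ is block diagonal. Hence the error in $[R_1]_{12}$ is $\Boh(\tau^{-3/2+3\eta})$ in this case.

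\section{Proof of Theorem \ref{main}}\label{sec:proof}

By \eqref{recover} and \eqref{S1},
\begin{equation}\label{final}
\beta=-\ii\sqrt t\,[N_1+R_1]_{12}.
\end{equation}
The errors found above become $\Boh(t^{-1+3\eta})$ in general and $\Boh(t^{-7/4+9\eta/2})$ for $\I=\emptyset$.

The matrix $N^0$ mixes only labels of the same curve. So the $(k,n+l)$ entry of $\cE_1$ vanishes unless $\cL_k$ and $\cL_{n+l}$ have a crossing. Together with Lemmas \ref{lem:curves} and \ref{lem:N}, and with $tr_k=-(s_k+s_{\sigma(k)})/2$, this proves (i) and (iii).

Now let $m_{kl}>0$, and write $X=X_{kl}=X(x,y)$ with $x>0$. Then $\xi=tx^2$. Let $\mu$ and $\nu$ be the labels of $\cL_k$ and $\cL_{n+l}$ with $g_\mu'(x)=g_\nu'(x)=y$. Only the $(\mu,\nu)$ entries of the blocks at $x_0=\pm x$ contribute to the $(k,n+l)$ entry of the sum in \eqref{R1}. Below, $\pm$ always refers to $x_0=\pm x$.

\paragraph{The residue.}
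Put $\varphi=g_\mu-g_\nu$, $\kappa=|\varphi''(x_0)|$, $\epsilon_0=\sgn\varphi''(x_0)$ and $M=D(x_0)_{\{\mu,\nu\}}$. Let $d_\mu,d_\nu$ be the pivots just to the right of $x_0$, and let
\[
\delta^\circ=\lim_{u\downarrow x_0}\frac{\delta_{\mu,+}(u)/\sqrt{d_\mu}}{\delta_{\nu,+}(u)/\sqrt{d_\nu}}\,(u-x_0)^{-2\ii\epsilon_0\chi_0}.
\]
We insert \eqref{Phi1} into \eqref{E1}, using its $(1,2)$ entry if $\epsilon_0=1$ and its $(2,1)$ entry if $\epsilon_0=-1$. In both cases the contribution of $x_0$ is
\begin{equation}\label{res}
\frac{\ii\,N^0_{k\mu}\,((N^0)^{-1})_{\nu,n+l}}{\sqrt{2\pi\tau\kappa}}\cdot\frac{M_{\mu\nu}e^{-\pi\chi_0/2}}{\sqrt{d_\mu}\sqrt{d_\nu}}\cdot\delta^\circ\,\Gamma(1+\ii\epsilon_0\chi_0)\,
e^{\ii(\tau\varphi(x_0)-\epsilon_0\chi_0\ln(\tau\kappa)+\epsilon_0\pi/4)} .
\end{equation}
It remains to evaluate the factors.

\paragraph{The amplitude.}
Divide the rows and columns of $G^X_{\{\mu,\nu\}}$ by the square roots of its diagonal entries. This gives $\smat1\alpha{\alpha'}1$ with $1-\alpha\alpha'=e^{2\pi\chi}$. By \eqref{branch}, the scaling changes neither $\chi_0$ nor the second factor of \eqref{res}. Genericity gives $AA'\neq0$, and after the scaling \eqref{DK} yields four cases:
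\[
\begin{array}{c|c|c|c|c}
(\sgn A,\sgn A')&(\mu,\nu)&M&\chi_0&\sqrt{d_\mu}\sqrt{d_\nu}\\ \hline
(+,+)&(k,n+l)&\smat1\alpha{-\alpha'}{e^{2\pi\chi}}&\chi&1\\[4pt]
(-,+)&(k',n+l)&\smat1\alpha{\alpha'}1&-\chi&e^{\pi\chi}\\[4pt]
(+,-)&(k,\sigma(l))&e^{-2\pi\chi}\smat1{-\alpha}{-\alpha'}1&-\chi&e^{-\pi\chi}\\[4pt]
(-,-)&(k',\sigma(l))&\smat{e^{2\pi\chi}}{-\alpha}{\alpha'}1&\chi&1
\end{array}
\]
In each case the second factor of \eqref{res} is $\sgn(A')\,\alpha\,e^{-\pi\chi/2}$.

By Lemma \ref{lem:G}, $\alpha$ equals $\hc_{kl}$, multiplied by $\ho_k^{-1}$ if $A<0$ and by $\ho_{\sigma(l)}^{-1}$ if $A'<0$. By \eqref{N0} and \eqref{graphs},
\[
N^0_{k\mu}=\sqrt{\frac{1+A}{2|A|}}\times\begin{cases}1,&A>0,\\ \pm\ii\ho_k,&A<0,\end{cases}\qquad
((N^0)^{-1})_{\nu,n+l}=\sqrt{\frac{1+A'}{2|A'|}}\times\begin{cases}1,&A'>0,\\ \mp\ii\ho_{\sigma(l)},&A'<0.\end{cases}
\]
Let $\iota\in\{0,1,2\}$ be the number of negative numbers among $A,A'$. The product of these two entries with the second factor of \eqref{res} is then
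\begin{equation}\label{amp}
(\pm\ii)^\iota\,\hc_{kl}\,e^{-\pi\chi/2}\sqrt{\frac{(1+A)(1+A')}{4|AA'|}} .
\end{equation}

\paragraph{The phase.}
On a hyperbola, $|A|x=\sqrt{x^2-b_k^2}$. For both kinds of curve we get
\[
g_\mu(x)=xy+\frac{x^3}6(A^3-3A),\qquad g_\mu''(x)=\frac x2\Big(A+\frac1A\Big),\qquad\Big|\frac{d\ln\zeta}{dx}\Big|=\frac1{x|A|},
\]
where $\zeta$ is the parameter on $\cL_k$. The same formulas hold for $\nu$ with $-A'$ in place of $A$. By Lemma \ref{lem:curves},
\[
\varphi(x_0)=\mp\frac{x^3}6(3A-A^3+3A'-A'^3),\qquad\kappa=\frac{x\,\Omega}{2|AA'|},\qquad\epsilon_0=\pm(-1)^\iota\epsilon,\qquad\epsilon_0\chi_0=\pm\epsilon\chi .
\]
The function $3A-A^3$ is odd and increasing on $[-1,1]$, so the bracket in $\varphi(x_0)$ has the sign $\epsilon$. Next we apply \eqref{dplus} to $\delta_\mu$. We also apply it to $1/\delta_\nu$, which is the function $\delta$ of the mirror label of $\nu$, a label of $\cL_l$. This gives
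\[
\delta^\circ=\exp\Big(\mp\ii\big(\epsilon\chi\ln(4x^2|AA'|)+\phi_{kl}+\phi_{lk}\big)\Big).
\]
Finally, $\epsilon=1$ if $\iota=0$, and $\epsilon=-1$ if $\iota=2$. So in all cases $(\pm\ii)^\iota e^{\ii\epsilon_0\pi/4}=\epsilon\,e^{\pm\ii\epsilon\pi/4}$.

Substituting these values and \eqref{amp} into \eqref{res}, and using $\tau x^3=\xi^{3/2}$, we obtain
\[
\frac{\ii\,\epsilon\,\hc_{kl}\,e^{-\pi\chi/2}}{2\sqrt{\pi\tau x}}\sqrt{\frac{(1+A)(1+A')}\Omega}\ \Gamma(1\pm\ii\epsilon\chi)\,e^{\mp\ii\epsilon\psi},
\]
with $\psi$ as in \eqref{psi}. We add the two contributions and use \eqref{final} together with $\sqrt{t/(\tau x)}=\xi^{-1/4}$. This proves (ii). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Here $\I=\emptyset$, $B=I$, $X_{kl}=(a_k,a_l)$ and $\zeta_k(X_{kj})=\sqrt{a_k+a_j}$. The curves beyond $X=X_{kl}$ have the labels $[k-1]\cup(n+[l-1])$, and $\det G_{[k]\cup(n+[l])}=\Delta_{kl}$. Schur's determinant formula gives
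\[
G^X_{kk}=\frac{\Delta_{k,l-1}}{\Delta_{k-1,l-1}},\qquad G^X_{n+l,n+l}=\frac{\Delta_{k-1,l}}{\Delta_{k-1,l-1}},\qquad\det G^X_{\{k,n+l\}}=\frac{\Delta_{kl}}{\Delta_{k-1,l-1}} ,
\]
which yields the formula for $\chi_{kl}$. If $C=C^*$, then $\hc_{lk}=\overline{\hc_{kl}}$, and $\chi$ and $\psi$ are real. The last claim follows from $e^{-\pi\chi}|\Gamma(1+\ii\chi)|^2=2\pi\chi/(e^{2\pi\chi}-1)$.
\end{proof}

\appendix

\section{The Airy parametrix}\label{app:Ai}

This is the usual Airy model \cite{Deift}, with its rays folded onto $\mathbb R$. For $m=0,1,2$ let $y_m(w)=2\sqrt\pi\,e^{2\pi\ii m/3}\Ai(e^{2\pi\ii m/3}w)$ and $\mathbf y_m=(y_m,y_m')^T$. Define
\begin{align*}
\Phi^{\Ai}&=(-\mathbf y_2,\mathbf y_0),&N^{\Ai}&=w^{-\sigma_3/4}\smat\ii1\ii{-1},&&\Im w>0,\\
\Phi^{\Ai}&=(\mathbf y_0,-\mathbf y_1),&N^{\Ai}&=w^{-\sigma_3/4}\smat1{-\ii}{-1}{-\ii},&&\Im w<0 .
\end{align*}
Since $y_0+y_1+y_2=0$, the jump of $\Phi^{\Ai}$ on $\mathbb R$ is $\smat11{-1}0=lu$, where $l=\smat10{-1}1$ and $u=\smat1101$. The matrix $N^{\Ai}$ has the jump $\smat01{-1}0$ for $w>0$ and no jump for $w<0$. The expansions of $\Ai$ and $\Ai'$ \cite[\S9.7]{DLMF} give, as $w\to\infty$,
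\begin{equation}\label{Aiasy}
\Phi^{\Ai}(w)=N^{\Ai}(w)\big(I+\Boh(w^{-3/2})\big)e^{\pm\frac23w^{3/2}\sigma_3}\,\mathsf q,\qquad\pm\Im w>0 .
\end{equation}
This holds with $\mathsf q=I$ on closed subsectors of $|\arg w|<\pi$. For $|\arg(-w)|\le\pi/4$ it holds with $\mathsf q=u$ above the axis and $\mathsf q=l^{-1}$ below, since there $\Phi^{\Ai}\mathsf q^{-1}=(-\mathbf y_2,-\mathbf y_1)$.

\section{The parabolic cylinder parametrix}\label{app:PC}

This is the model of Its \cite{Its}, in the real-line form used in \cite{DZ93}; see also \cite[Section 9.4]{FIKN}. Let $M$ be a $2\times2$ matrix with $M_{11}M_{22}/\det M=e^{2\pi\chi_0}$ and $|\Im\chi_0|<\frac12$. It has a Gauss factorization $M=l\,\mathsf d\,u$ in each order of the two indices. We use the order $(1,2)$ for $\Re w>0$, where $\mathsf d=\mathsf d_0=\diag(d_1,d_2)$ with $d_1=M_{11}$ and $d_2=\det M/M_{11}$. We use the order $(2,1)$ for $\Re w<0$, where $\mathsf d=\mathsf d_0e^{-2\pi\chi_0\sigma_3}$. Put
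\begin{equation}\label{Phi1}
\Phi_1=\frac{\ii e^{-\pi\chi_0/2}}{\sqrt{2\pi}}\mat0{e^{\pi\ii/4}\Gamma(1+\ii\chi_0)M_{12}/d_1}{e^{-\pi\ii/4}\Gamma(1-\ii\chi_0)M_{21}/d_2}0 .
\end{equation}
Let $D_a$ be the parabolic cylinder function, and write $\mathcal D_a^\vartheta(w)=e^{-\ii a\vartheta}D_a(e^{\ii\vartheta}w)$. Define
\[
\Phi^{\PC}=\mat{\mathcal D^{\vartheta}_{\ii\chi_0}}{(\Phi_1)_{12}\mathcal D^{\vartheta-\pi/2}_{-\ii\chi_0-1}}{(\Phi_1)_{21}\mathcal D^{\vartheta}_{\ii\chi_0-1}}{\mathcal D^{\vartheta-\pi/2}_{-\ii\chi_0}}\Lambda,\qquad N^{\PC}=w^{\ii\chi_0\sigma_3}\Lambda,
\]
where $(\vartheta,\Lambda)=(-\pi/4,I)$ for $\Im w>0$ and $(\vartheta,\Lambda)=(3\pi/4,\mathsf d_0^{-1})$ for $\Im w<0$. Then
\[
\Phi^{\PC}_+=\Phi^{\PC}_-M,\qquad N^{\PC}_+=N^{\PC}_-\mathsf d\qquad\text{on }\mathbb R .
\]
Indeed, both halves of $\Phi^{\PC}$ solve $\Phi'=\frac\ii2(w\sigma_3+[\Phi_1,\sigma_3])\Phi$, so its jump is constant. It is evaluated at $w=0$ by means of $D_a(0)D_{a-1}(0)=\sqrt{\pi/2}/\Gamma(1-a)$.

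The expansion $D_a(v)=v^ae^{-v^2/4}(1+\Boh(v^{-2}))$, valid on closed subsectors of $|\arg v|<3\pi/4$ \cite[\S12.9]{DLMF}, gives
\begin{equation}\label{PCasy}
\Phi^{\PC}(w)=\left(I+\frac{\Phi_1}w+\mat{\Boh(w^{-2})}{\Boh(w^{-3})}{\Boh(w^{-3})}{\Boh(w^{-2})}\right)N^{\PC}(w)\,e^{\ii w^2\sigma_3/4}\,\mathsf q .
\end{equation}
This holds with $\mathsf q=I$ on closed subsectors of the open upper and lower half-planes. For $|\arg(\pm w)|\le\pi/4$ it holds with $\mathsf q=u$ above the axis and $\mathsf q=l^{-1}$ below. In those two sectors $\Phi^{\PC}\mathsf q^{-1}$ consists, up to constant factors, of one column from each half of $\Phi^{\PC}$, and all arguments of the functions $D_a$ in it lie in the closed right half-plane.

\end{document}
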